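\documentclass[journal, draftcls, onecolumn, 12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\1{{\mathbf 1}}
\def\ep{\varepsilon}
\def\cM{{\mathcal M}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}

\title{An Exactly Solvable Two-Dimensional Fading Channel: The Soft-Handoff Uplink with Multipath at High SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the soft-handoff cellular uplink under joint multicell decoding, when every link is a time-varying Rayleigh multipath channel with an exponential power delay profile. Interference then extends along both the cell axis and the time axis, and the channel is a random operator on $\Z^2$. We compute its high-SNR power offset exactly, for every delay spread and every inter-cell gain. To our knowledge this is the first such result for a fading channel that is infinite in two directions. The formula exhibits a phase transition: the weaker of the two links leaves the offset unchanged up to an explicit threshold, and improves it beyond. The proof has two parts. We first find the stationary laws and all the Lyapunov exponents of the transfer matrices on a cylinder of arbitrary circumference. We then show, using perfect matchings and height functions, that the cylinders determine the offset of the plane.
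\end{abstract}

\section{Introduction}

Joint decoding of the signals of many base stations (BSs) turns a cellular uplink into a single large Gaussian vector channel with local interactions. Without fading, Fourier analysis gives its per-cell sum-rate, and Wyner \cite{Wyner} treated linear and planar arrays alike. Fading removes this tool. Classical random matrix theory does not replace it, because each antenna hears only a few strong signals. The resulting spectral problem was posed as open in \cite{open}.

The known exact answers are one-dimensional. Most concern the soft-handoff model \cite{SZS}, in which each BS hears two adjacent cells. Narula \cite{Narula} found the rate for equal-power Rayleigh links. For general flat fading coefficients $a,b$ and one active user per cell, Levy, Somekh, Shamai and Zeitouni \cite{LSSZ} proved that the rate at SNR $P$ is
\begin{equation}\label{flat}
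\log P+\max\left(\E\log|a|^2,\ \E\log|b|^2\right)+o(1).
\end{equation}
Both results rest on a scalar Markov chain running along the array. Interference in a real system, however, extends in at least two directions: cells cover a plane, and even along a line of cells multipath adds interference in time. In two dimensions there is no Markov chain of fixed dimension to analyze.

In this work we solve a two-dimensional case. We keep the soft-handoff geometry and give each link Rayleigh multipath fading with the standard exponential power delay profile. The same matrix describes a planar array with directional antennas. We obtain the two-dimensional counterpart of \eqref{flat} for all values of the parameters. For example, when the two links are equally strong and the tap of delay $s$ has power $e^{-\kappa s}$, the per-cell sum-rate is
\begin{equation}\label{equal}
\log P-\gamma+\sum_{m=1}^\infty\left(\sqrt{\kappa^2+m^{-2}}-\kappa\right)+o(1),
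\end{equation}
where $\gamma$ is Euler's constant. The number of users, the number of antennas and the delay spread all stay fixed.

Section \ref{sec:main} defines the model and states the results. Section \ref{sec:back} relates them to earlier work, Section \ref{sec:app} derives consequences, and Section \ref{sec:concl} lists what remains open. The proofs are in the Appendix.

\section{Problem Statement and Main Results}\label{sec:main}

\subsection{System Model}

Cells are indexed by $j\in\Z$ and time by $t\in\Z$. One single-antenna user is active in each cell (intra-cell TDMA). The $j$th BS lies between cells $j$ and $j+1$, and receives
\begin{equation}\label{model}
y_j(t)=\sum_{s\ge0}\Big(a_j(t,s)\,x_j(t-s)+b_j(t,s)\,x_{j+1}(t-s)\Big)+z_j(t),
\end{equation}
where the noise samples $z_j(t)$ are i.i.d.\ $\mathcal{CN}(0,1)$. All fading coefficients are independent, with
\[
a_j(t,s)\sim\mathcal{CN}(0,q^s),\qquad b_j(t,s)\sim\mathcal{CN}(0,\alpha q^s),\qquad q=e^{-\kappa}.
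\]
Here $1/\kappa>0$ is the delay spread and $\alpha>0$ is the relative power of the second link.

Let $H$ be the matrix of \eqref{model}. Its rows and columns are indexed by $(t,j)\in\Z^2$. Let $H_{n,M}$ be its restriction to times $1,\dots,n$, BSs $1,\dots,M$ and cells $1,\dots,M+1$. The coefficients are known to the joint receiver only, and the users employ independent Gaussian codebooks of power $P$. The per-cell sum-rate, in nats per channel use, is
\[
C_{n,M}(P)=\frac1{nM}\,\E\log\det\left(I+PH_{n,M}H_{n,M}^\dagger\right).
\]
We are interested in its limit $C(P)$ as $n,M\to\infty$.

\subsection{Analysis Difficulty}

The matrix $H_{n,M}H_{n,M}^\dagger$ is block Jacobi, but its block size $n$ is unbounded. One therefore needs the whole Lyapunov spectrum of transfer matrices of growing size, whose law is not unitarily invariant.

The order of limits also matters. For fixed $n$ the channel is triangular in time, so at infinite SNR only the taps of delay zero contribute. Letting $M$, then $P$, then $n$ tend to infinity thus returns the flat fading value \eqref{flat}. By \eqref{equal}, this is not the high-SNR behavior of $C(P)$.

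\subsection{High-SNR Characterization}

Following \cite{LTV}, the slope $\mathcal S_\infty$ and the power offset $\mathcal L_\infty$ are defined by
\[
C(P)=\mathcal S_\infty\left(\log P-\mathcal L_\infty\log2\right)+o(1),\qquad P\to\infty .
\]

\subsection{Main Results}

For $z\in\C\setminus\{-1,-2,\dots\}$ and $0<\rho<1$, put
\[
\Phi(z)=-\gamma+\sum_{m=1}^\infty\left(\frac1m-\frac1{|m+z|}\right),\qquad
\omega(\rho)=\left(\sqrt{1-\rho}+\mathrm i\sqrt\rho\right)^2 ,\qquad
\lambda(\rho)=\Phi\left(\frac{\omega(\rho)}\kappa\right).
\]
Define
\begin{equation}\label{D}
D(\alpha,\kappa)=\int_0^1\max\big(\lambda(\rho)+\log\alpha,\ \lambda(1-\rho)\big)\,d\rho .
\end{equation}

\begin{thm}[High-SNR characterization]\label{main}
Let $\alpha,\kappa>0$.
\begin{enumerate}
\item For each $P>0$, $C_{n,M}(P)$ has a limit $C(P)$ as $\min(n,M)\to\infty$.
\item For each $P>0$, $C(P)\ge\log P+D(\alpha,\kappa)$.
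\item As $P\to\infty$,
\[
C(P)=\log P+D(\alpha,\kappa)+o(1).
\]
Thus $\mathcal S_\infty=1$ and $\mathcal L_\infty=-D(\alpha,\kappa)/\log2$.
\end{enumerate}
\end{thm}

The integral is elementary. Since $|\omega(\rho)|=1$ and $\Re\,\omega(\rho)=1-2\rho$, the function $\lambda$ is strictly decreasing. Hence the first argument of the maximum in \eqref{D} is the larger one on an initial interval. With $c=1-2\rho$, termwise integration gives
\[
\int_0^\rho\lambda=-\gamma\rho+\frac12\sum_{m\ge1}\left(\sqrt{\kappa^2+\tfrac{2\kappa c}m+\tfrac1{m^2}}-\kappa-\frac cm\right).
\]
Therefore
\begin{equation}\label{series}
D(\alpha,\kappa)=-\gamma+\frac12\max_{|c|\le1}\Big\{(1-c)\log\alpha+\sum_{m\ge1}\sum_{\pm}\Big(\sqrt{\kappa^2\pm\tfrac{2\kappa c}m+\tfrac1{m^2}}-\kappa\Big)\Big\}.
\end{equation}

Theorem \ref{main} comes from an exact solution at every finite block length, once time is made cyclic. Call an $n\times n$ random matrix \emph{cyclic} if its entries are independent and its $(i,r)$ entry is
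\[
\mathcal{CN}\left(0,\ \frac{q^{(i-r)\bmod n}}{1-q^n}\right).
\]
We write $\wedge^k$ for the $k$th exterior power.

\begin{thm}[Lyapunov spectrum on a cylinder]\label{lyap}
Let $A_1,B_1,A_2,B_2,\dots$ be independent cyclic $n\times n$ matrices. For $1\le k\le n$ set
\begin{equation}\label{lnk}
\lambda_{n,k}=\E\,\Phi\left(\frac{(\sqrt\zeta+\mathrm i\sqrt\xi)^2}{n\kappa}\right),
\end{equation}
where $\xi$ and $\zeta$ are independent gamma variables of unit scale and shapes $k$ and $n+1-k$. For $0\le k\le n$ the following hold.
\begin{enumerate}
\item $\displaystyle\Lambda_k\triangleq\lim_{M\to\infty}\tfrac1M\E\log\|\wedge^k(B_1\cdots B_M)\|^2=\lambda_{n,1}+\dots+\lambda_{n,k}$.
\item $\displaystyle\lim_{M\to\infty}\tfrac1M\E\log\|\wedge^k(A_1^{-1}B_1\cdots A_M^{-1}B_M)\|^2=\Lambda_k+\Lambda_{n-k}-\Lambda_n$.
\end{enumerate}
\end{thm}

The key to Theorem \ref{lyap} is an explicit law on $k$-dimensional subspaces that is stationary both for a cyclic matrix and for its inverse (Appendix \ref{app:stat}). The growth rate under this law is evaluated in Appendix \ref{app:eval}. Parts a) and b) of Theorem \ref{main} follow in Appendix \ref{app:lower}. Part c) requires that no rate be lost, at infinite SNR, in wrapping the plane onto a large cylinder. This is proved in Appendix \ref{app:upper}.

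\section{Background and Previous Results}\label{sec:back}

Formula \eqref{flat} was extended in \cite{LZS} to linear arrays with a longer, finite interference range. There the offset is a maximum of sums of Lyapunov exponents, of the same form as \eqref{Dn} below, but the exponents are not evaluated in general. Hachem, Hardy and Shamai \cite{HHS} expressed the mutual information of ergodic block Jacobi channels through a matrix recursion. They treated exponential delay profiles numerically, and their high-SNR theorem leaves aside square blocks, which is our case. In both works the block size of the exact representation is fixed. For planar arrays with fading, bounds and limits for many users per cell are given in \cite{SS}.

Complete Lyapunov spectra are classical for Gaussian matrices with a rotation invariance \cite{Newman,Forrester}. Cyclic matrices acquire this invariance only as $n\kappa\to0$. In that limit $\lambda_{n,k}+\log(n\kappa)$ tends to the known value $\psi(n+1-k)$, where $\psi$ is the digamma function.

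Our substitute for rotation invariance is a Burke property, an idea from solvable directed polymers \cite{OY,Sepp}. For $k=1$ the recursion in Appendix \ref{app:stat} is that of the strict-weak polymer \cite{CSS,OO}. Matrix-valued Burke properties and polymers were developed in \cite{RV,ABO,BO}. We use a version with rank-one increments on a closed loop, whose matrix size is the dimension of the evolving subspace. We invert it with the Gelfand--Naimark integral \cite{GN}, whose use for random matrices we take from \cite{KK}.

The analogous problem for positive weights is the free energy of a positive density of non-crossing polymers. It was studied by the replica method in \cite{Kardar,EK}; see also \cite{MSK,DL}. Finally, Appendix \ref{app:upper} borrows row-by-row estimates of Gaussian determinants from \cite{Barvinok}, and the gluing of height functions from the theory of tilings \cite{CKP}.

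\section{Applications}\label{sec:app}

\paragraph{Equal links}
For $\alpha=1$ the maximum in \eqref{series} is at $c=0$, which gives \eqref{equal}. As $q\to0$, the gain over flat fading is asymptotic to
\[
\frac{\pi^2}{12\log(1/q)} .
\]
Weak echoes are therefore worth much more than their power. For $q=0.01$ they add $0.04$ dB of received power and improve the offset by $0.77$ dB.

As $\kappa\to0$, comparing the sum with an integral gives $D(1,\kappa)-\log\frac2{1-q}\to-1$. This is the Marchenko--Pastur value for total received power $2/(1-q)$. Thus \eqref{equal} interpolates between \eqref{flat} and classical random matrix theory.

\paragraph{An isolated cell}
For $\alpha=0$ each cell is a single-user time-varying multipath channel, and Theorem \ref{main} holds with
\[
D(0,\kappa)=\int_0^1\lambda=-\gamma+\sum_{1\le m<1/\kappa}\left(\frac1m-\kappa\right).
\]
Indeed, the proofs of a) and b) apply with $k=0$. For c), the log-determinant is subharmonic in each entry of $H$, so $C(P)$ is nondecreasing in $\alpha$, and we let $\alpha\downarrow0$. In particular, the echoes affect the offset of an isolated cell if and only if $q>1/e$.

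\paragraph{A threshold for the second link}
In \eqref{flat} the weaker link never matters. In two dimensions it matters beyond a sharp threshold. Since $D(\alpha,\kappa)=\log\alpha+D(1/\alpha,\kappa)$, it suffices to consider $\alpha\le1$.

\begin{cor}
Let $0<\alpha\le1$, $r=1/\kappa$, and
\[
\theta=\sum_{m\ge1}\left(\frac1{|m-r|}-\frac1{m+r}\right)\in(0,\infty].
\]
For $\kappa>1$ this equals $\kappa-\pi\cot(\pi/\kappa)$. Then $D(\alpha,\kappa)=D(0,\kappa)$ if and only if $\alpha\le e^{-\theta}$. If $r$ is not an integer, then as $\alpha\downarrow e^{-\theta}$,
\[
D(\alpha,\kappa)-D(0,\kappa)\sim\frac{(\theta+\log\alpha)^2}{2\chi},\qquad
\chi=2r\sum_{m\ge1}\left(\frac m{(m+r)^3}+\frac m{|m-r|^3}\right).
\]
\end{cor}

\begin{IEEEproof}
The difference is the integral of the positive part of $\log\alpha+\lambda(\rho)-\lambda(1-\rho)$. This function is strictly decreasing and tends to $\log\alpha+\theta$ as $\rho\to0$. For noninteger $r$ its derivative at $0$ is $-\chi$.
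\end{IEEEproof}

The exponent $2$ agrees with the replica prediction for lines entering a disordered plane \cite{Kardar}.

\paragraph{A planar array}
Read $t$ as a second spatial coordinate. Then \eqref{model} is a flat fading network on parallel streets. Each BS looks in one direction along two adjacent streets, and the path loss is exponential in the distance. Theorem \ref{main} gives the power offset of this network.

\section{Concluding Remarks}\label{sec:concl}

We have determined the high-SNR power offset of a two-dimensional fading channel. In operator terms, $e^{D(\alpha,\kappa)}$ is the Fuglede--Kadison determinant of $HH^\dagger$.

The solution uses Rayleigh statistics, independence in time, a common exponential profile, and one active user per cell. It gives neither $C(P)$ at finite SNR nor the size of the $o(1)$ term. Wyner's hexagonal array with fading is not solved here, and neither is the question of \cite{LSSZ} on several simultaneous users per cell.

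\appendix

\subsection{Stationary Subspaces and Proof of Theorem \ref{lyap} b)}\label{app:stat}

Fix $n$, and put $\tau=n\kappa$ and $\beta=1/(e^\tau-1)$. Multiplying the $(i,r)$ entry of every matrix by $q^{(r-i)/2}$ is a conjugation by a fixed diagonal matrix, so it preserves growth rates. In Appendices \ref{app:stat} and \ref{app:eval} we may therefore assume that a cyclic matrix $B$ satisfies
\begin{equation}\label{gauge}
\E|B_{ir}|^2=\beta+\1_{r\le i}.
\end{equation}
The case $k=0$ is trivial, so fix $1\le k\le n$.

\subsubsection{Chains}
On positive definite Hermitian $k\times k$ matrices let $\mu(dY)=dY/(\det Y)^k$. This measure is invariant under congruences and under inversion.

A \emph{chain} is a pair $(Y_0,X)$, where $Y_0>0$ and $X\in\C^{n\times k}$ has rows $x_1,\dots,x_n$. We attach to it
\[
Y_i=Y_{i-1}+x_i^\dagger x_i,\qquad W_i=Y_i^{-1},\qquad w_i=\frac{x_iW_i}{\sqrt{1-x_iW_ix_i^\dagger}} .
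\]
The Sherman--Morrison formula gives $W_{i-1}=W_i+w_i^\dagger w_i$. Let $w$ be the matrix with rows $w_i$. The map $(Y_0,X)\mapsto(W_n,w)$ is a homeomorphism of the space of chains.

A chain is \emph{closed} if $Y_n=e^\tau Y_0$. This means that $X$ has full rank and $Y_0=\beta X^\dagger X$. Equivalently, $w$ has full rank and $W_n=\beta w^\dagger w$. Closed chains are thus parametrized either by $X$ or by $w$.

\begin{lem}\label{inv}
\begin{enumerate}
\item On all chains,
\[
\mu(dY_0)\prod_{i=1}^n\frac{dx_i}{\det Y_i}=\mu(dW_n)\prod_{i=1}^n\frac{dw_i}{\det W_{i-1}}.
\]
\item On closed chains, $\prod_i dx_i/\det Y_i=\prod_i dw_i/\det W_{i-1}$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
a) By iteration it suffices to take $n=1$. The change $(Y_0,x_1)\mapsto(Y_1,x_1)$ has unit Jacobian. Put $u=x_1Y_1^{-1/2}$, which ranges over the unit ball. Then $\det Y_0=(1-|u|^2)\det Y_1$, so the left side is $\mu(dY_1)(1-|u|^2)^{-k}du$.

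Next put $v=u/\sqrt{1-|u|^2}$. Then $dv=(1-|u|^2)^{-k-1}du$, so $(1-|u|^2)^{-k}du=dv/(1+|v|^2)$. Since $w_1=vW_1^{1/2}$ and $\det W_0=(1+|v|^2)\det W_1$, the last measure is $dw_1/\det W_0$.

b) Restrict a) to the chains for which every eigenvalue of $Y_0^{-1}Y_n$ is within $\ep$ of $e^\tau$. For fixed $X$ of full rank, the admissible $Y_0$ form a set that shrinks to $\beta X^\dagger X$ as $\ep\to0$. By congruence invariance, its $\mu$-measure $c_\ep$ does not depend on $X$. The matrix $W_n^{-1}W_0$ has the same eigenvalues as $Y_0^{-1}Y_n$. So for fixed $w$ the admissible $W_n$ shrink to $\beta w^\dagger w$ and have the same measure $c_\ep$. Integrate a continuous function with compact support among the chains of full rank, divide by $c_\ep$, and let $\ep\to0$.
\end{IEEEproof}

We also need a summation by parts. If $Z_i=Z_{i-1}+g_i^\dagger g_i$ for row vectors $g_i$, then telescoping $\tr W_iZ_i$ gives
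\begin{equation}\label{parts}
\tr W_0Z_0+\sum_{i=1}^ng_iW_ig_i^\dagger=\tr W_nZ_n+\sum_{i=1}^nw_iZ_{i-1}w_i^\dagger .
\end{equation}

\subsubsection{The stationary law}
Let $\Pi_i$ be the projection on the first $i$ coordinates of $\C^n$. For a $k$-dimensional subspace $V$, let $U$ be an $n\times k$ matrix whose columns are an orthonormal basis of $V$. Let $\nu_k$ be the probability on such subspaces whose density with respect to the uniform law is proportional to
\[
\prod_{i=1}^n\det\big(U^\dagger(\beta I+\Pi_i)U\big)^{-1}.
\]
Put $J(B,V)=\log\det(U^\dagger B^\dagger BU)$. Let $E_k=\E J(B,V)$, where $V\sim\nu_k$ is independent of the cyclic matrix $B$, and let $E_0=0$.

\begin{prop}\label{stat}
Both $BV$ and $B^{-1}V$ have law $\nu_k$. Moreover, $\E J(B^{-1},V)=E_{n-k}-E_n$.
\end{prop}

\begin{IEEEproof}
\emph{Step 1: $BV$.}
Give closed chains the measure $m(dX)=\prod_idx_i/\det Y_i$, and let $g=BX$. By \eqref{gauge}, given $X$ the rows $g_i$ are independent Gaussian vectors with $\E g_i^\dagger g_i=Y_i$. Their joint density is
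\begin{equation}\label{gauss}
\prod_{i=1}^n\pi^{-k}\det W_i\;e^{-g_iW_ig_i^\dagger}.
\end{equation}
Let $(Z_i)$ be the closed chain determined by $g$. Then $W_0Z_0=W_nZ_n$. By Lemma \ref{inv} b) and \eqref{parts}, the joint measure of $(w,g)$ is
\[
e^{-k\tau}\prod_i\pi^{-k}e^{-w_iZ_{i-1}w_i^\dagger}\,dw_i\,dg_i .
\]
Integrating out $w$ leaves $e^{-k\tau}\prod_idg_i/\det Z_{i-1}=m(dg)$. So $m$ is invariant under $X\mapsto BX$.

In the coordinates $X=UT$ with $T\in GL_k(\C)$, the measure $m$ is the product of $\nu_k$ and a Haar measure $dT$. Choose a function $\eta\ge0$ of $X^\dagger X$ such that $\int\eta(XT)\,dT=1$ for every $X$ of full rank. Applying the invariance of $m$ to $\eta(X)f(\operatorname{span}X)$ gives $\E f(BV)=\E f(V)$.

\emph{Step 2: $B^{-1}V$.}
If $[U\ U_\perp]$ is unitary and $S>0$, then
\begin{equation}\label{jacobi}
\det(U^\dagger SU)=\det S\cdot\det(U_\perp^\dagger S^{-1}U_\perp).
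\end{equation}
Let $R$ reverse the order of the coordinates. The matrix $R(\beta I+\Pi_i)^{-1}R$ is a scalar multiple of $\beta I+\Pi_{n-i}$, and the factors with $\Pi_0$ and $\Pi_n$ are constants. So \eqref{jacobi} shows that $RV^\perp\sim\nu_{n-k}$.

By \eqref{gauge}, $RB^\dagger R$ has the law of $B$. Step 1 therefore shows that $B^\dagger V^\perp$ has the law of $V^\perp$. Since $B^{-1}V=(B^\dagger V^\perp)^\perp$, we get $B^{-1}V\sim\nu_k$. Finally, \eqref{jacobi} with $S=(BB^\dagger)^{-1}$ gives
\[
J(B^{-1},V)=J(B^\dagger,V^\perp)-\log|\det B|^2,
\]
whose mean is $E_{n-k}-E_n$.
\end{IEEEproof}

Let $T$ be either of the products in Theorem \ref{lyap}. Let $v$ be the unit $k$-vector of an independent $V\sim\nu_k$. By Proposition \ref{stat}, $\E\log\|(\wedge^kT)v\|^2$ equals $ME_k$ for the first product and $M(E_k+E_{n-k}-E_n)$ for the second.

If $u$ is the wedge of the top $k$ right singular vectors of $T$, then
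\[
|\langle u,v\rangle|\,\|\wedge^kT\|\le\|(\wedge^kT)v\|\le\|\wedge^kT\|.
\]
Since $\nu_k$ has a bounded density, $\E\log|\langle u,v\rangle|$ is bounded uniformly in $M$. Hence both limits exist, $\Lambda_k=E_k$, and part b) holds.

\subsection{Proof of Theorem \ref{lyap} a)}\label{app:eval}

It remains to evaluate $E_k$. We first free the endpoint of the chain and compute a Laplace transform with respect to it.

\subsubsection{Chains with a free endpoint}
On chains with $Y_0=I$, let
\[
m_0(dX)=\prod_{i=1}^n\frac{dx_i}{\pi^k\det Y_i}.
\]
Given $X$, draw $g$ from \eqref{gauss}. Let $e^{y_1},\dots,e^{y_k}$ be the eigenvalues of $Y_n=I+X^\dagger X$, in random order, and set
\[
G(y)=\E\left[\log\det g^\dagger g-\log\det X^\dagger X\ \middle|\ y\right],\qquad y\in(0,\infty)^k .
\]
Explicitly, take $X=U\operatorname{diag}(\sqrt{e^{y_l}-1})$ and average over isometries $U$, with weight proportional to $\prod_i(\det Y_i)^{-1}$. This shows that $G$ is continuous. At $y=(\tau,\dots,\tau)$ the chain is closed and the weight is that of $\nu_k$. Hence
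\begin{equation}\label{EG}
E_k=G(\tau,\dots,\tau).
\end{equation}

Fix $\sigma=(\sigma_1,\dots,\sigma_k)$ with distinct positive coordinates. For $Y=T^\dagger T$, with $T$ upper triangular with positive diagonal, put
\[
p(Y)=\prod_{l=1}^kT_{ll}^{-2(\sigma_l+k-l)} .
\]
Then $p(T^\dagger Y'T)=p(T^\dagger T)\,p(Y')$ for all $Y'>0$. When $Y_0=I$ we have $I\le Y_i\le Y_n$ and $p(Y_n)\le(\det Y_n)^{-\min_l\sigma_l}$. We take all $\sigma_l$ large, so that the integrals below converge absolutely.

The leading principal minors of $I+x^\dagger x$ are $1+|x^{(1)}|^2+\dots+|x^{(l)}|^2$. Writing them as $e^{u_1+\dots+u_l}$ gives
\[
\int\frac{p(I+x^\dagger x)}{\pi^k\det(I+x^\dagger x)}\,dx=\int_{(0,\infty)^k}e^{-\sigma\cdot u}\,du=\prod_l\sigma_l^{-1}.
\]
By the multiplicative property of $p$, the measure $Q_\sigma=\big(\prod_l\sigma_l^n\big)\,p(Y_n)\,m_0$ is therefore a probability.

\begin{lem}\label{burke}
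$\int G\,dQ_\sigma=\sum_{l=1}^k\psi(1+\sigma_l)$.
\end{lem}

\begin{IEEEproof}
Give all chains the measure
\[
p(Y_n)\,e^{-\tr W_0}\det W_0\;\mu(dY_0)\prod_i\frac{dx_i}{\pi^k\det Y_i},
\]
and draw $g$ from \eqref{gauss}. We compute the law of $g$ in two ways.

First write $Y_0=T^\dagger T$, $X=\hat XT$ and $g=\hat gT$. The measure factorizes. After normalization, $Y_0$ is independent of $(\hat X,\hat g)$, the law of $\hat X$ is $Q_\sigma$, and $\hat g$ is drawn from \eqref{gauss} for the chain $(I,\hat X)$. The law of $W_0$ is proportional to
\[
p(W_0^{-1})\,e^{-\tr W_0}\det W_0\;\mu(dW_0).
\]
With $S=T^{-1}$ we have $W_0=SS^\dagger$ and $dW_0=2^k\prod_lS_{ll}^{2l-1}dS$. So $S_{ll}^2$ is a gamma variable of shape $1+\sigma_l$, and
\begin{equation}\label{first}
\E\log\det g^\dagger g=\E\log\det\hat g^\dagger\hat g-\sum_l\psi(1+\sigma_l).
\end{equation}

Next let $Z_0=I$ and $Z_i=Z_{i-1}+g_i^\dagger g_i$. By Lemma \ref{inv} a) and \eqref{parts}, the same joint measure is
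\[
p(W_n^{-1})\,e^{-\tr W_nZ_n}\det W_n\;\mu(dW_n)\prod_i\pi^{-2k}e^{-w_iZ_{i-1}w_i^\dagger}\,dw_i\,dg_i .
\]
Integrating out $w$ gives
\[
p(W_n^{-1})\,e^{-\tr W_nZ_n}\det(W_nZ_n)\,\mu(dW_n)\,m_0(dg).
\]
A triangular congruence shows that the integral over $W_n$ is a constant times $p(Z_n)$. Hence $g$ has law $Q_\sigma$, as does $\hat X$. The left side of \eqref{first} is thus $\E\log\det\hat X^\dagger\hat X$, which proves the lemma.
\end{IEEEproof}

\subsubsection{Inversion}
Let $\Delta$ denote the Vandermonde determinant. The Gelfand--Naimark formula \cite{GN} states that, for Haar distributed $U\in U(k)$,
\[
\E\,p\left(U^\dagger\operatorname{diag}(e^{y})\,U\right)=c_k\,\frac{\det[e^{-\sigma_ly_j}]_{l,j}}{\Delta(\sigma)\,\Delta(e^y)},
\]
where $c_k\ne0$ depends only on $k$.

Let $f(y)$ be the density of $y$ under $m_0$, divided by $\Delta(e^y)$. It is antisymmetric. Since $m_0$ is invariant under $X\mapsto XU$, the identity $\int dQ_\sigma=1$ and Lemma \ref{burke} become
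\begin{equation}\label{laplace}
\begin{aligned}
\int f(y)e^{-\sigma\cdot y}dy&=c\det\big[\sigma_l^{i-n}\big],\\
\int G(y)f(y)e^{-\sigma\cdot y}dy&=c\,\partial_\ep\det\big[\sigma_l^{i-n}(1+\ep\psi(1+\sigma_l))\big]\Big|_{\ep=0}.
\end{aligned}
\end{equation}
Here $0\le i<k$, $1\le l\le k$, and $c\neq0$ is the same constant in both lines.

For a rational function $r(s)$, let $L_y[r]$ be the sum of all residues of $r(s)e^{ys}$. Then $\partial_yL_y[r]=L_y[sr]$. If $r(\infty)=0$, then $L_y[r]$ is the inverse Laplace transform of $r$. For a Laurent polynomial $r$, define $L_y[r\,\psi(1+s)]$ termwise from
\begin{equation}\label{psi}
\psi(1+s)=-\gamma+\sum_{m\ge1}\left(\frac1m-\frac1{m+s}\right).
\end{equation}
The $m$th term has a residue $O(m^{-2})$ at $0$ and an exponentially small residue at $-m$. So the series and its derivatives converge locally uniformly in $y>0$. For $r=s^{i-n}$ with $i<n$, the $m$th term is the inverse transform of $s^{i-n+1}/(m(m+s))$, which is nonnegative. By monotone convergence, $L_y[s^{i-n}\psi(1+s)]$ is the inverse transform of $s^{i-n}\psi(1+s)$.

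Invert \eqref{laplace} column by column, divide the second identity by the first, and let $y\to(\tau,\dots,\tau)$. The determinants become Wronskians. With $\mathcal A[r]=L_\tau[s^{-n}r]$, equation \eqref{EG} yields
\begin{equation}\label{hankel}
E_k=\partial_\ep\log\det\Big[\mathcal A\big[s^{i+j}(1+\ep\psi(1+s))\big]\Big]_{0\le i,j<k}\ \Big|_{\ep=0},
\end{equation}
provided that the determinant is nonzero at $\ep=0$. We verify this next.

\subsubsection{Orthogonal polynomials}
For $0\le j<n$, define the monic polynomial of degree $j$
\[
P_j(s)=\tau^{-j}s^ne^{-\tau s}\frac{d^j}{ds^j}\left(s^{j-n}e^{\tau s}\right).
\]
Integration by parts on a large circle gives
\[
\mathcal A[P_jr]=(-\tau)^{-j}L_\tau\big[s^{j-n}r^{(j)}\big]
\]
for every rational $r$. So the $P_j$ are orthogonal for $\mathcal A$, and
\[
\mathcal A[P_j^2]=(-\tau)^{-j}\frac{j!\,\tau^{n-j-1}}{(n-j-1)!}\ne0 .
\]
This justifies \eqref{hankel}. Changing to the basis $(P_j)$, we find, with $j=k-1$,
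\begin{equation}\label{diff}
E_k-E_{k-1}=-\gamma+\sum_{m\ge1}\left(\frac1m-R_m\right),\qquad R_m=\frac{\mathcal A[P_j^2/(m+s)]}{\mathcal A[P_j^2]} .
\end{equation}

By orthogonality, the numerator of $R_m$ is $P_j(-m)\,\mathcal A[P_j/(m+s)]$. The Leibniz rule and the convolution theorem give, respectively,
\begin{align*}
P_j(-m)&=\frac{(-1)^j\tau^{n-j}}{(n-j-1)!}\int_0^\infty(m+v)^jv^{n-j-1}e^{-\tau v}dv,\\
\mathcal A\left[\frac{P_j}{m+s}\right]&=\frac{\tau^{-j}}{(n-j-1)!}\int_0^\tau u^j(\tau-u)^{n-j-1}e^{-mu}du .
\end{align*}
Put $\xi=u(m+v)$ and $\zeta=v(\tau-u)$. Then $\xi+\zeta=mu+\tau v$, so
\[
R_m=\tau\int_0^\infty\!\!\int_0^\tau\frac{\xi^je^{-\xi}}{j!}\cdot\frac{\zeta^{n-j-1}e^{-\zeta}}{(n-j-1)!}\,du\,dv .
\]
The map $(u,v)\mapsto(\xi,\zeta)$ is a bijection onto $(0,\infty)^2$, because $\xi/(m+v)+\zeta/v=\tau$ has exactly one root $v>0$. Its Jacobian is
\[
m(\tau-u)+\tau v=\sqrt{(m\tau+\zeta-\xi)^2+4\xi\zeta}=\tau|m+z|,\qquad z=\frac{(\sqrt\zeta+\mathrm i\sqrt\xi)^2}\tau .
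\]
Hence $R_m=\E|m+z|^{-1}$, with $\xi,\zeta$ as in Theorem \ref{lyap}. The bound \eqref{L1} below allows us to exchange sum and expectation in \eqref{diff}. This gives $E_k-E_{k-1}=\lambda_{n,k}$ and completes the proof.

\subsection{Proof of Theorem \ref{main} a) and b)}\label{app:lower}

The function $s\mapsto\log(1+Ps^2)$ is $\sqrt P$-Lipschitz. By Mirsky's inequality for singular values, two matrices of the same size with $N$ rows satisfy
\begin{equation}\label{lip}
\left|\log\det(I+PFF^\dagger)-\log\det(I+PF'F'^\dagger)\right|\le\sqrt{PN}\,\|F-F'\|_{\rm F}.
\end{equation}

Partition $\Z^2$ into \emph{tiles}, the translates of $\{1,\dots,\ell\}^2$ by $\ell\Z^2$. In $H_{n,M}$, keep only the entries whose row and column lie in one tile contained in $\{1,\dots,n\}\times\{1,\dots,M\}$. The deleted entries have total variance $O(nM(1/\ell+\ell/n+\ell/M))$. By \eqref{lip}, all limit points of $C_{n,M}(P)$ lie within $O(\sqrt{P/\ell})$ of the rate of a single tile. Letting $\ell\to\infty$ proves a). It also shows that restricting both rows and columns of $H$ to a large square gives the same limit.

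\subsubsection{The cylinder}
For $1\le t\le n$, add together the coefficients in \eqref{model} whose delays are congruent modulo $n$. This gives an $nM\times n(M+1)$ block bidiagonal matrix $H^\circ$. Its $j$th block row contains $A_j$ and $\sqrt\alpha B_j$, where the $A_j,B_j$ are independent and cyclic. Only delays $s\ge t$ contribute to $H^\circ-H_{n,M}$, so $\E\|H^\circ-H_{n,M}\|_{\rm F}^2=O(M)$ uniformly in $n$.

Let $K,K'$ be $k$-subsets of $\{1,\dots,n\}$. Form a square matrix $H^\circ_{K,K'}$ by deleting the columns $K$ of the first cell and keeping only the columns $K'$ of the last cell. Multiplying by the inverse of the first $M$ block columns of $H^\circ$ shows that
\begin{equation}\label{minor}
|\det H^\circ_{K,K'}|^2=\alpha^{kM}\prod_{j=1}^M|\det A_j|^2\cdot\left|\det\left(A_1^{-1}B_1\cdots A_M^{-1}B_M\right)_{K,K'}\right|^2 .
\end{equation}
Note that $\E\log|\det A_j|^2=\Lambda_n$. Define
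\begin{equation}\label{Dn}
D_n=\frac1n\max_{0\le k\le n}\left(k\log\alpha+\Lambda_k+\Lambda_{n-k}\right)
=\frac1n\sum_{k=1}^n\max\left(\lambda_{n,k}+\log\alpha,\ \lambda_{n,n+1-k}\right).
\end{equation}
The second equality holds because Lyapunov exponents are nonincreasing in $k$. Theorem \ref{lyap} b), \eqref{minor} and the Cauchy--Binet formula give, for all $K,K'$,
\begin{equation}\label{sandwich}
\limsup_{M\to\infty}\frac{\E\log|\det H^\circ_{K,K'}|^2}{nM}\le D_n\le\liminf_{M\to\infty}\frac{\E\log\det H^\circ H^{\circ\dagger}}{nM}.
\end{equation}
With \eqref{lip}, the right inequality yields
\[
\liminf_{M\to\infty}C_{n,M}(P)\ge\log P+D_n-O(\sqrt{P/n}).
\]
Part b) now follows from the next lemma.

\begin{lem}\label{limit}
$D_n\to D(\alpha,\kappa)$ as $n\to\infty$.
\end{lem}

\begin{IEEEproof}
It suffices to show that $\rho\mapsto\lambda_{n,\lceil n\rho\rceil}$ converges to $\lambda$ in $L^1(0,1)$. For $r>0$,
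\[
\int_0^1\frac{d\rho}{|m+r\omega(\rho)|}=\frac1{\max(m,r)} .
\]
Also $\big|1/m-1/|m+z|\big|\le2|z|/m^2$ for $m\ge2|z|$. Hence
\begin{equation}\label{L1}
\sum_{m\ge1}\int_0^1\left|\frac1m-\frac1{|m+r\omega(\rho)|}\right|d\rho=O(1+r).
\end{equation}
These bounds, with Scheff\'e's lemma for each term, show that $r\mapsto\Phi(r\omega(\cdot))$ is continuous in $L^1$.

The argument of $\Phi$ in \eqref{lnk} is $r_n\omega(\varrho_k)$, where $r_n=(\xi+\zeta)/(n\kappa)$ and $\varrho_k=\xi/(\xi+\zeta)$ are independent. The law of $r_n$ does not depend on $k$, and $r_n\to1/\kappa$ in $L^2$. So $f_n=\E\,\Phi(r_n\omega(\cdot))$ converges to $\lambda$ in $L^1$.

The variable $\varrho_k$ has the beta law with parameters $(k,n+1-k)$, and these $n$ densities average to $1$. Therefore the operators $K_nf(\rho)=\E f(\varrho_{\lceil n\rho\rceil})$ are contractions of $L^1$. They converge to the identity on continuous functions, and hence on all of $L^1$. Since $\lambda_{n,\lceil n\rho\rceil}=K_nf_n(\rho)$, the lemma follows.
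\end{IEEEproof}

\subsection{Proof of Theorem \ref{main} c)}\label{app:upper}

The function $C(P)-\log P$ is nonincreasing. By b) it has a finite limit $D^*\ge D(\alpha,\kappa)$, and we must prove the reverse inequality. We extract from the plane a perfect matching of value almost $D^*$. We then make the matching periodic, and use it to bound a minor of $H^\circ$ from below.

\begin{lem}\label{gaussdet}
Let $F$ be an $N\times N$ matrix of independent centered circular Gaussian entries, zero variances being allowed. Let $\Xi=\log|\det F|^2$.
\begin{enumerate}
\item $\E\,\Xi$ is nondecreasing in each variance. It is at most $N$ times the logarithm of the largest row sum of the variances.
\item If $\det F$ is not a.s.\ zero, then $\E e^{\ep\Xi}\le\exp(\ep\,\E\,\Xi+N\ep^2)$ for all $\ep\ge0$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
a) The determinant is affine in each entry, and the mean of $\log|u+ve^{\mathrm i\vartheta}|$ over $\vartheta$ is $\log\max(|u|,|v|)$. This gives the monotonicity. The bound follows from the inequalities of Hadamard and Jensen.

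b) Given all rows but one, $\det F$ is a centered circular Gaussian. So $\Xi$ minus its conditional mean has the law of $\gamma+\log\mathcal E$, with $\mathcal E$ standard exponential. Expose the rows one at a time. By Jensen's inequality, each martingale increment has conditional moment generating function at most $\Gamma(1+\ep)e^{\gamma\ep}\le e^{\ep^2}$.
\end{IEEEproof}

\subsubsection{A stationary matching}
Consider the bipartite graph whose vertices are the rows and columns of $H$, with one edge for each coefficient in \eqref{model}. An edge $e$ has \emph{type} $a$ or $b$, and its \emph{length} $|e|$ is its delay. For a set $I$ of rows and a set $J$ of columns of the same finite size, put
\[
v(I,J)=\E\log|\det H_{I,J}|^2 .
\]
For a single edge this is $v(e)=-\gamma-\kappa|e|$, plus $\log\alpha$ if $e$ has type $b$.

An edge is \emph{outer} if its ends lie in different tiles. Given a matching and a tile $Q$, let $I_Q,J_Q$ be the rows and columns that are matched within $Q$. Define
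\[
f_Q=v(I_Q,J_Q)+\sum_ev(e),\qquad T_Q=\sum_e(1+|e|),
\]
where both sums run over the outer edges of the matching whose row is in $Q$. By Lemma \ref{gaussdet} a),
\begin{equation}\label{fQ}
f_Q\le c_0\ell^2-\kappa T_Q .
\end{equation}
Here and below, $c_0,c_1,c_2$ depend only on $\alpha$ and $\kappa$.

\begin{lem}\label{match}
Let $0<\ep\le\min(1,\kappa)/2$. There are an $\ell$ and a random perfect matching $\cM$, with law invariant under $\ell\Z^2$, such that $\E T_Q<\infty$ and
\[
\E f_Q\ge(D^*-c_2\ep)\,\ell^2 .
\]
\end{lem}

\begin{IEEEproof}
Let $\Omega$ be a square made of tiles, with $N$ points. Let $H_\Omega$ be the corresponding square submatrix of $H$. Then
\[
\det\left(P^{-1}I+H_\Omega H_\Omega^\dagger\right)=\sum_{|I|=|J|}P^{-(N-|I|)}|\det H_{I,J}|^2 .
\]
Expand each minor as a sum over matchings, and group the terms by their set $O$ of outer edges. Each group sums to
\[
\pm\prod_{e\in O}H_e\prod_Q\det H_{I_Q,J_Q},
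\]
which is the determinant of a block diagonal Gaussian matrix.

For each triple $(I,J,O)$ that arises from a matching, write $V=\sum_Qf_Q$, $T=\sum_QT_Q$ and $u=N-|I|$. These numbers are deterministic. Jensen's inequality, the subadditivity of $x^\ep$ and $x^{2\ep}$, and Lemma \ref{gaussdet} b) give
\[
\E\log\det\left(P^{-1}I+H_\Omega H_\Omega^\dagger\right)\le\ep N+\frac1\ep\log\sum_{(I,J,O)}e^{\ep(V-u\log P)} .
\]
Let $\Theta$ be the maximum of $V+\ep T-\frac u2\log P$ over the triples. A triple is specified by its outer edges, its $u$ unmatched rows and its $u$ unmatched columns. So the last sum is at most
\[
e^{\ep\Theta}\,\big(1+P^{-\ep/4}\big)^{2N}\prod_{e\text{ outer}}\left(1+e^{-\ep^2(1+|e|)}\right).
\]
There are at most $(2s+1)N/\ell$ outer edges of length $s$ in $\Omega$. We can therefore fix $\ell$, depending only on $\ep$, so that the product is at most $e^{\ep^2N}$. It follows that $\Theta\ge(D^*-3\ep)N$ for all large $P$, once $\Omega$ is large enough.

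By \eqref{fQ}, a maximizing matching then satisfies
\begin{equation}\label{tight}
T\le c_1N,\qquad u\log P\le c_1N,\qquad V\ge(D^*-c_2\ep)N .
\end{equation}
Translate this matching so that a uniformly chosen tile of $\Omega$ moves to the origin. Let $P$ and $N$ tend to infinity, and take a subsequential weak limit $\cM$ in the product topology on sets of edges. Its law is invariant under $\ell\Z^2$.

By \eqref{tight}, for $S\ge\ell$ a given vertex is covered in $\cM$ by an edge of length at most $S$ with probability at least $1-c_1\ell^2/S$. Hence $\cM$ is perfect. The function $T_Q$ is lower semicontinuous. The function $f_Q$ is bounded above, and it is upper semicontinuous because $v(e)<0$ for all but finitely many edges at $Q$. So the bounds \eqref{tight} on $T$ and $V$ pass to the limit.
\end{IEEEproof}

\subsubsection{Heights}
Call the columns of cell $j$ \emph{layer} $2j$, and the rows of BS $j$ \emph{layer} $2j+1$. Edges of type $a$ join layers $2j$ and $2j+1$. Edges of type $b$ join layers $2j+1$ and $2j+2$. Give each vertex the type of its edge in $\cM$. An edge \emph{crosses} $t$ if its column has time at most $t$ and its row has time greater than $t$.

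Define $h:\Z^2\to\Z$ by $h(0,0)=0$ and
\begin{align}
h(t,i)-h(t-1,i)&=\1\{\text{the vertex of layer $i$ at time $t$ has type }b\},\label{ht}\\
h(t,i+1)-h(t,i)&=\#\{\text{edges of $\cM$ between layers $i$ and $i+1$ crossing }t\}.\label{hi}
\end{align}
The count in \eqref{hi} has finite mean, since $\E T_Q<\infty$. The two rules are consistent. Indeed, from $t-1$ to $t$ the count gains one if the column at time $t$ has the type of the edges between these layers, and loses one if the row at time $t$ has it. For either type, this is the change prescribed by \eqref{ht}.

For $L$ a multiple of $\ell$, let $\cM_L$ consist of the edges of $\cM$ with both ends in $\Omega_L=\{1,\dots,L\}^2$. Let $V_L$ be the sum of $v(I_Q,J_Q)$ over the tiles of $\Omega_L$ and of $v(e)$ over the outer edges of $\cM_L$.

\begin{lem}\label{box}
There are a realization of $\cM$, a sequence $L\to\infty$, and integers $k_0$, $g=O(L)$ and $d=o(L)$, such that the following hold.
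\begin{enumerate}
\item $|h(L,i)-h(0,i)-k_0|\le d$ for $2\le i\le2L+1$, and $|h(t,2L+1)-h(t,2)-g|\le d$ for $0\le t\le L$.
\item $\cM_L$ leaves $o(L^2)$ vertices of $\Omega_L$ uncovered, and its total length is $Lg+o(L^2)$.
\item $V_L\ge(D^*-c_2\ep-o(1))L^2$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
The ergodic theorem along the two axes gives finite random slopes $\varrho=\lim h(t,0)/t$ and $\varphi=\lim h(0,i)/i$. Both are invariant under all of $\ell\Z^2$, because $h(t,2\ell)-h(t,0)$ is tight and $|h(\ell,i)-h(0,i)|\le\ell$.

Write $h(t,i)=h(t,0)+[h(t,i)-h(t,0)]$ and use stationarity. This gives $h(t,i)=\varrho t+\varphi i+o(L)$ in probability at the points of any fixed finite grid scaled by $L$. Since $h$ is nondecreasing in both variables, the estimate is uniform over $0\le t\le L$ and $0\le i\le2L+1$. So a) holds in probability, with $k_0=\lfloor\varrho L\rfloor$ and $g=\lfloor2\varphi L\rfloor$.

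Let $\bar s<\infty$ be the mean edge length per row. By dominated convergence, the mean number of uncovered vertices is $o(L^2)$, and the mean total length of $\cM_L$ is $\bar sL^2-o(L^2)$. That total length never exceeds $\sum_{t=1}^L[h(t,2L+1)-h(t,2)]$, whose mean is at most $\bar sL^2$. The two therefore differ by $o(L^2)$ in mean, and b) holds in probability.

Finally, $L^{-2}\sum_{Q\subset\Omega_L}f_Q$ converges in $L^1$ to a limit of mean at least $D^*-c_2\ep$. Passing from this sum to $V_L$ drops $o(L^2)$ terms $v(e)$, and these are bounded above. Take a subsequence along which all these convergences are almost sure. Then choose a realization for which the last limit is at least its mean.
\end{IEEEproof}

\subsubsection{Closing the cylinder}
Put $n=L+2d$. For $2\le i\le2L+1$, define
\[
\tilde h(t,i)=\begin{cases}h(t,i),&0\le t\le L,\\ \min\big(h(L,i)+t-L,\ h(0,i)+k_0+d\big),&L\le t\le n.\end{cases}
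\]
By Lemma \ref{box} a), the two formulas agree at $t=L$, and
\[
\tilde h(n,i)=\tilde h(0,i)+k_0+d,\qquad \tilde h(t,2L+1)\le\tilde h(t,2)+g+d .
\]
Extend $\tilde h$ to $\Z^2$ by
\[
\tilde h(t+n,i)=\tilde h(t,i)+k_0+d,\qquad\tilde h(t,i+2L)=\tilde h(t,i)+g+d .
\]
The extension is nondecreasing in $i$, and its increments in $t$ are $0$ or $1$. Assign types to all vertices by applying \eqref{ht} to $\tilde h$. On $\Omega_L$ these are the original types.

Keep the edges of $\cM_L$ and of its translates by $n\Z\times L\Z$. Call the uncovered vertices \emph{free}. We match them separately for each pair of adjacent layers $i,i+1$, using only the free vertices whose type is that of the edges between these layers.

Let $c(t)$ be $\tilde h(t,i+1)-\tilde h(t,i)$ minus the number of kept edges between the two layers that cross $t$. By \eqref{hi}, $c$ is nonnegative, and it is $n$-periodic. The consistency calculation for $h$ shows that
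\[
c(t)=N_{\rm col}(t)-N_{\rm row}(t),
\]
where $N_{\rm col}$ and $N_{\rm row}$ are counting functions of these free columns and rows, with suitable additive constants. For each integer $m$, match the column at which $N_{\rm col}$ jumps to $m$ with the row at which $N_{\rm row}$ jumps to $m$. Since $c\ge0$, the row is not earlier than the column, so the pair is an edge of the graph. At most $c(t)$ of the new edges cross $t$.

We now have a perfect matching that is periodic under $n\Z\times L\Z$. By Lemma \ref{box} b), one period contains $2dL+o(L^2)=o(L^2)$ new edges. Their total length is at most
\[
n(g+d)-\big(Lg+o(L^2)\big)=o(L^2).
\]
So the sum of $v(e)$ over the new edges of one period is $o(L^2)$.

Reduce time modulo $n$, and let $M$ be a multiple of $L$. The rows of BSs $1,\dots,M$ are matched exactly to the columns of $H^\circ_{K,K}$, where $K$ is the set of times at which layer $2$ has type $b$. The pairs $(I_Q,J_Q)$, the kept outer edges and the new edges partition the rows and columns of this matrix into square blocks. On each block the variances of $H^\circ$ are at least those of $H$. Lower them to those of $H$, and set all other variances to zero. By Lemma \ref{gaussdet} a),
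\[
\E\log|\det H^\circ_{K,K}|^2\ge\frac ML\left(V_L-o(L^2)\right).
\]
The left inequality in \eqref{sandwich} and Lemma \ref{box} c) now give
\[
D_n\ge\frac Ln\left(D^*-c_2\ep-o(1)\right).
\]
Let $L\to\infty$. Then $n/L\to1$, and Lemma \ref{limit} yields $D(\alpha,\kappa)\ge D^*-c_2\ep$. Since $\ep$ is arbitrarily small, Theorem \ref{main} c) follows.

\begin{thebibliography}{99}

\bibitem{Wyner} A. D. Wyner, ``Shannon-theoretic approach to a Gaussian cellular multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 40, 1994.

\bibitem{open} O. Somekh, O. Simeone, B. M. Zaidel, H. V. Poor, and S. Shamai, ``On the spectrum of large random Hermitian finite-band matrices,'' arXiv:0805.1437.

\bibitem{SZS} O. Somekh, B. M. Zaidel, and S. Shamai, ``Sum rate characterization of joint multiple cell-site processing,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, 2007.

\bibitem{Narula} A. Narula, \emph{Information Theoretic Analysis of Multiple-Antenna Transmission Diversity}, Ph.D. thesis, MIT, 1997.

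\bibitem{LSSZ} N. Levy, O. Somekh, S. Shamai, and O. Zeitouni, ``On certain large random Hermitian Jacobi matrices with applications to wireless communications,'' arXiv:0806.2674.

\bibitem{LTV} A. Lozano, A. M. Tulino, and S. Verd\'u, ``High-SNR power offset in multiantenna communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, 2005.

\bibitem{LZS} N. Levy, O. Zeitouni, and S. Shamai, ``On information rates of the fading Wyner cellular model via the Thouless formula for the strip,'' arXiv:0806.2991.

\bibitem{HHS} W. Hachem, A. Hardy, and S. Shamai, ``Mutual information of wireless channels and block-Jacobi ergodic operators,'' arXiv:1811.04734.

\bibitem{SS} O. Somekh and S. Shamai, ``Shannon-theoretic approach to a Gaussian cellular multiple-access channel with fading,'' \emph{IEEE Trans. Inf. Theory}, vol. 46, 2000.

\bibitem{Newman} C. M. Newman, ``The distribution of Lyapunov exponents: exact results for random matrices,'' \emph{Comm. Math. Phys.}, vol. 103, 1986.

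\bibitem{Forrester} P. J. Forrester, ``Lyapunov exponents for products of complex Gaussian random matrices,'' \emph{J. Stat. Phys.}, vol. 151, 2013.

\bibitem{OY} N. O'Connell and M. Yor, ``Brownian analogues of Burke's theorem,'' \emph{Stochastic Process. Appl.}, vol. 96, 2001.

\bibitem{Sepp} T. Sepp\"al\"ainen, ``Scaling for a one-dimensional directed polymer with boundary conditions,'' \emph{Ann. Probab.}, vol. 40, 2012.

\bibitem{CSS} I. Corwin, T. Sepp\"al\"ainen, and H. Shen, ``The strict-weak lattice polymer,'' \emph{J. Stat. Phys.}, vol. 160, 2015.

\bibitem{OO} N. O'Connell and J. Ortmann, ``Tracy--Widom asymptotics for a random polymer model with gamma-distributed weights,'' \emph{Electron. J. Probab.}, vol. 20, 2015.

\bibitem{RV} B. Rider and B. Valk\'o, ``Matrix Dufresne identities,'' arXiv:1409.1954.

\bibitem{ABO} J. Arista, E. Bisi, and N. O'Connell, ``Matrix Whittaker processes,'' arXiv:2203.14868.

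\bibitem{BO} G. Barraquand and Z. Ouyang, ``Stationary inverse-Wishart polymers,'' arXiv:2511.14375.

\bibitem{GN} I. M. Gelfand and M. A. Naimark, \emph{Unit\"are Darstellungen der klassischen Gruppen}. Akademie-Verlag, 1957.

\bibitem{KK} M. Kieburg and H. K\"osters, ``Exact relation between singular value and eigenvalue statistics,'' \emph{Random Matrices Theory Appl.}, vol. 5, 2016.

\bibitem{Kardar} M. Kardar, ``Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities,'' \emph{Nuclear Phys. B}, vol. 290, 1987.

\bibitem{EK} T. Emig and M. Kardar, ``Probability distributions of line lattices in random media from the 1D Bose gas,'' \emph{Nuclear Phys. B}, vol. 604, 2001.

\bibitem{MSK} S. Mu, A. A. Saberi, and M. Kardar, ``A spectral route to directed-polymer glasses,'' arXiv:2608.03730.

\bibitem{DL} A. De Luca and P. Le Doussal, ``Free energy distribution for two non-crossing directed polymers on the cylinder,'' arXiv:2611.23981.

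\bibitem{Barvinok} A. Barvinok, ``Polynomial time algorithms to approximate permanents and mixed discriminants within a simply exponential factor,'' \emph{Random Structures Algorithms}, vol. 14, 1999.

\bibitem{CKP} H. Cohn, R. Kenyon, and J. Propp, ``A variational principle for domino tilings,'' \emph{J. Amer. Math. Soc.}, vol. 14, 2001.

\end{thebibliography}

\end{document}
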